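# Upward Point Set Embeddability for Convex Point Sets in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(n\log^2 n)$-time algorithm that decides whether a connected $n$-vertex digraph has an upward planar straight-line embedding into a convex set of $n$ points, and finds one if it exists. The previous bound, due to Kaufmann, Mchedlidze and Symvonis, was $O(n^6)$ already for directed trees. We also show that connectivity is essential: on convex point sets the problem is $\mathcal{NP}$-complete for directed forests of maximum degree three.

## 1 Introduction

In a *point set embedding* problem, the vertices of a graph must be placed on prescribed points so that the edges, drawn as segments, do not cross. An outerplanar graph can be embedded into every point set of the right size in general position [13], while for planar graphs the decision problem is $\mathcal{NP}$-hard [7]. A version with lists of admissible points was recently studied by Depian *et al.* [8].

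For a digraph $G$ and a point set $S$ of the same size, an *upward straight-line embedding* (*UPSE*) is such an embedding in which the head of every edge is higher than its tail. Deciding whether an UPSE exists is $\mathcal{NP}$-complete [11], and remains so for trees [2] (see also [4]). If $S$ is in convex position, then paths [5], caterpillars [3] and switch trees [11] always have an UPSE, but some directed trees do not [5].

Kaufmann, Mchedlidze and Symvonis [14,15] found a polynomial test for convex point sets. Their dynamic program follows a path from the vertex on the lowest point to the vertex on the highest point, recording how many points have been used on each side of $S$. For trees it takes $O(n^5)$ time when these two vertices are prescribed and $O(n^6)$ time otherwise [14, Theorems 3 and 4]. It extends to outerplanar digraphs, with a polynomial bound that is left unspecified in [14]. We know of no later improvement.

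We solve the problem for all connected digraphs in $O(n\log^2 n)$ time (Theorem 3). An UPSE of a directed path sorts the points by height, so constructing an UPSE from unsorted input requires $\Omega(n\log n)$ comparisons. Our algorithm is thus within one logarithmic factor of optimal for the construction problem. We leave open whether that factor can be removed. We also settle the disconnected case. Theorem 5 of [14] is stated for arbitrary digraphs, but its proof uses connectivity. We show that this hypothesis cannot be dropped unless $\mathcal P=\mathcal{NP}$, even for forests (Theorem 4).

The decomposition along a bottom-to-top path is taken from [14]. Our main observation is that upwardness can be expressed by local tests whose outcome varies only near three curves in the dynamic programming table. Away from these curves, many steps can be performed by one convolution. Convolving far from a boundary and recursing near it is a known technique for counting lattice paths and for stencil computations [1,12]. We combine it with heavy paths [18] and with the product trees used for subset sums (see, e.g., [16]).

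Section 2 contains notation and basic facts. Section 3 describes UPSEs as sequences of local moves. Section 4 solves a restricted problem, which concerns a single move, and Section 5 gives the testing algorithm. Section 6 treats disconnected digraphs.

## 2 Notation - Preliminaries

**Point sets.** Let $S$ be a set of $n\ge2$ points in convex position with distinct heights. The line through the bottom and the top point splits $S$ into a *left side* $L$ and a *right side* $R$. Each of these two points is assigned to one side arbitrarily. We number the sides $l_1,l_2,\dots$ and $r_1,r_2,\dots$ from below, so the cyclic order of $S$ is $l_1,\dots,l_{|L|},r_{|R|},\dots,r_1$. An *arc* is a set of cyclically consecutive points. An *interval* is a set of consecutively numbered points of one side.

Let $\rho(k)$ be the number of points of $R$ among the $k$ lowest points of $S$. A *cut* is a pair of integers $(a,b)$ with $0\le a\le|L|$ and $0\le b\le|R|$. The points *under* it are $l_1,\dots,l_a,r_1,\dots,r_b$. They form an arc.

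**Observation 1.** *(i) Point $r_q$ is below $l_p$ if and only if $q\le\rho(p+q-1)$. (ii) An arc containing neither the bottom nor the top point is an interval. An arc containing the bottom but not the top point is the set of points under a cut.*

For (i), note that exactly one of $l_p,r_q$ is among the $p+q-1$ lowest points. Part (ii) is read off from the cyclic order.

**Digraphs.** Until Section 6, $G$ is a simple connected digraph with $n$ vertices. We assume that $G$ is acyclic and outerplanar, since both conditions are necessary and can be tested in linear time [17]. Each block is then an edge or has a unique Hamiltonian cycle, its *outer cycle*, whose chords do not cross. We regard a single edge as an outer cycle of length two.

The *block tree* $\mathcal T$ has a node for every vertex and every block of $G$, and joins each block to its vertices. For a vertex $v$ of a block $B$, the *branch* $H(v,B)$ *at* $v$ is the vertex set of the component of $G-v$ containing $B-v$. Its complement $C(v,B)$ is a *cluster*. Thus $C(v,B)$ consists of $v$ and the other branches at $v$, while $H(v,B)$ is the disjoint union of the clusters $C(z,B)$ with $z\in B-v$. A branch at $v$ is *lower* if all its edges to $v$ enter $v$, *upper* if they all leave $v$, and *mixed* otherwise.

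**Computation.** We use a RAM with $O(\log n)$-bit words. The sides and $\rho$ are computed with $O(n\log n)$ comparisons and orientation tests. A set of integers is represented by a polynomial in $\xi$ with Boolean coefficients, so that sums are unions and products are sumsets. A *window* is a range of consecutive integers, stored as an array with an offset. Polynomials with exponents in windows of length $m=O(n)$ are multiplied in $O(m\log n)$ time by the fast Fourier transform. We write $[f]_I$ for the part of $f$ with exponents in $I$.

The *balanced tree* of a sequence of items with positive weights $m_1,\dots,m_d$ and total weight $m$ is defined as follows. A single item is a leaf. Otherwise, choose an item such that the items before it, and those after it, each weigh at most $m/2$. These three parts, if nonempty, recursively form the children of the root. Item $i$ has depth $O(1+\log(m/m_i))$, so the weights of all nodes sum to

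$$O\Big(\sum_i m_i\big(1+\log(m/m_i)\big)\Big).\tag{1}$$

The tree can be built within the same bound.

### 2.1 Some basic results on UPSE

The necessity of the second condition below was shown for trees by Binucci *et al.* [5].

**Lemma 1.** *A bijection from the vertices of $G$ to $S$ gives a crossing-free drawing if and only if the vertices of every block appear in the cyclic order of its outer cycle, in either direction, and every branch occupies an arc.*

*Proof.* A crossing-free cycle on points in convex position is a convex polygon. A branch and its complement both induce connected subgraphs, so if they were not arcs, two disjoint paths with alternating ends would cross.

Conversely, assume both conditions and let $e,f$ be disjoint edges. If they belong to one block, they do not cross. Otherwise, let $v$ be a vertex on the path of $\mathcal T$ between their blocks. One of the edges avoids $v$, and so lies in a branch at $v$ containing no end of the other. This branch is an arc, so the edges do not cross. □

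We define *flat* clusters and branches, and their *standard orders*, by mutual recursion. This is a rooted form of the description of one-sided embeddings in [5].

- A cluster $C(z,B)$ is flat if all branches at $z$ contained in it are flat and not mixed. A standard order lists its lower branches, then $z$, then its upper branches, each branch in a standard order.
- A branch $H(v,B)$ is flat if deleting $v$ from the outer cycle of $B$ leaves a directed path $z_1\to\dots\to z_k$ and every $C(z_i,B)$ is flat. A standard order concatenates standard orders of $C(z_1,B),\dots,C(z_k,B)$.

All edges inside a flat set point forward in a standard order; for chords this follows from acyclicity. Note that the position of $z_i$ is the same in all standard orders of $H(v,B)$.

**Lemma 2.** *In an UPSE, every branch or cluster that uses neither the bottom nor the top point is flat and occupies an interval in a standard order.*

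*Proof.* It occupies an interval by Lemma 1 and Observation 1. We use induction on the corresponding subtree of $\mathcal T$. In a cluster $C(z,B)$, each branch at $z$ is an interval below or above $z$, and is accordingly lower or upper. In a branch $H(v,B)$, the clusters $C(z,B)$ are intervals that follow each other as on the outer cycle minus $v$. This path is drawn upward, so it is directed. □

In $O(n)$ time we compute the sizes, types and flatness of all branches and clusters. The directed-path condition is checked by counting the edges of each rotational sense on each outer cycle. A bottom-up and a top-down pass over $\mathcal T$, counting at each node the neighbors that violate flatness, do the rest.

For each flat branch $H(v,B)$ we also store the positions of the last in-neighbor and the first out-neighbor of $v$. This takes $O(|B|)$ time per block, since at most four vertices $v$ of $B$ satisfy the directed-path condition. Indeed, if $|B|\ge3$, both senses occur on the outer cycle, and $v$ must meet all edges of one sense.

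## 3 Structure of an UPSE of a connected digraph

We build an embedding from bottom to top while walking along a path of $\mathcal T$. Let $x,x'$ be adjacent nodes. A *state* on $x\to x'$ is a triple $(a,b,\sigma)$, where $(a,b)$ is a cut, $a+b$ is the number of vertices of $G$ in the component of $\mathcal T-xx'$ containing $x$, and $\sigma\in\{L,R\}$. The label $\sigma$ gives the side of whichever of $x,x'$ is a vertex.

A *move* at a node leads from an incoming state with cut $(a,b)$ to an outgoing state with cut $(a',b')$. It places vertices on exactly the points $l_{a+1},\dots,l_{a'}$ and $r_{b+1},\dots,r_{b'}$.

**Definition 1.** A *move at a vertex* $v$ has a side $\sigma$, which is the label of its states. It comes from the block of a *previous* branch $P$ at $v$ and goes to the block of a different *next* branch $N$. Either may be absent. If $P$ is absent, the move is *initial* and $(a,b)=(0,0)$. If $N$ is absent, it is *final* and $(a',b')=(|L|,|R|)$.

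All other branches at $v$ are *hanging* and must be flat. The move places $v$ on side $\sigma$ and each hanging branch on an interval in a standard order, subject to the following conditions.

- **(V1)** Every branch hanging on side $\sigma$ is lower and below $v$, or upper and above $v$.
- **(V2)** If $P$ is upper or mixed, every other branch is upper, or is lower and hangs on side $\sigma$. If $N$ is lower or mixed, every other branch is lower, or is upper and hangs on side $\sigma$.
- **(V3)** If neither hypothesis of (V2) holds, the move is called *regular*, and all edges between $v$ and hanging branches must be upward.

A *pattern* of a block $B$ consists of a partition of its vertices into a left and a right sequence, one of which may be empty, and of two distinct vertices, the *entry* $u$ and the *exit* $v$. We require that the left sequence followed by the reversed right sequence traverses the outer cycle, that edges within a sequence point forward, that $u$ is first in its sequence, and that $v$ is last in its sequence.

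A block has $O(1)$ patterns, and they can be listed in $O(|B|)$ time. To see this, fix a source and a sink of $B$. The source must be first in its sequence, and the other sequence, if nonempty, starts at one of its two neighbors on the outer cycle. The sink restricts the last vertices in the same way.

A state does not record the position of its vertex. We substitute a position that can be computed from the cut alone. Let $up(u,B)$ be the total size of the upper branches at $u$ contained in $C(u,B)$, and define $low(v,B)$ likewise with lower branches.

**Definition 2.** A *move at a block* $B$ uses a pattern, and goes from its entry $u$ to its exit $v$. The labels of its states are the sides of $u$ and $v$ in the pattern. The clusters $C(z,B)$ with $z\ne u,v$ must be flat. The move places them on intervals in standard orders, with sides and succession given by the pattern.

The *nominal index* of $z\neq u,v$ is the index of its point. The nominal indices of $u$ and $v$ are
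$$a-up(u,B)\qquad\text{and}\qquad a'+1+low(v,B),$$
with $b,b'$ in place of $a,a'$ for a vertex on the right side. The *nominal height* of a vertex is the height of the point with that index on its side. It is $-\infty$ if the index is less than $1$, and $+\infty$ if the index exceeds the size of the side. We require:

- **(B)** Every edge of $B$ between different sides is upward with respect to nominal heights.

A *run* is a sequence of moves along a simple path of $\mathcal T$ in which each outgoing state is the incoming state of the next move. It is *complete* if it starts with an initial move and ends with a final move. A complete run maps the vertices of $G$ bijectively to $S$. The following is immediate from (V1).

**Observation 2.** *In a complete run, the nominal height of the entry $u$ of a block is at most its true height. Equality holds if all upper branches at $u$, other than the next branch, hang on the side of $u$. Symmetrically, the nominal height of the exit $v$ is at least its true height, with equality if all lower branches at $v$, other than the previous branch, hang on the side of $v$.*

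In particular, by (V2), equality holds for $u$ if it is the head of an edge of $B$, and for $v$ if it is the tail of an edge of $B$. None of this uses (B).

**Theorem 1.** *The UPSEs of $G$ into $S$ are exactly the placements produced by complete runs.*

*Proof.* Take an UPSE, with $s$ on the bottom point and $t$ on the top point, and follow the path of $\mathcal T$ from $s$ to $t$. Each of its edges splits the vertices of $G$ into two arcs. By Observation 1, the arc containing $s$ is the set under a cut. This defines the states. By Lemmas 1 and 2, the vertices between successive cuts are arranged as in Definitions 1 and 2, and (V1) and (V3) hold.

For (V2), suppose that $P$ contains an out-neighbor $z$ of $v$. The vertices of $P$ on the side of $v$ are below $v$, so $z$ is on the opposite side. All vertices outside $P$ on that side are above $z$, and hence above $v$. Thus every in-neighbor of $v$ outside $P$ is on the side of $v$ and below it. It therefore belongs to a branch hanging on that side, which is lower by (V1). The other half of (V2) is symmetric. Finally, by Observation 2 and the remark after it, passing to nominal heights never raises a tail or lowers a head. So (B) holds.

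Conversely, take a complete run. Every edge of $\mathcal T$ splits the vertices of $G$ into two arcs: for an edge of the run one part is the set under a cut, and for any other edge one part is an interval. Patterns and standard orders respect outer cycles. By Lemma 1 there are no crossings. Edges with both ends on one side are upward by construction. In particular, if the previous branch of a vertex $v$ contains an out-neighbor of $v$, that neighbor is on the opposite side.

Among the edges between different sides, if there are any, choose $e$ with the smallest *rise*, that is, height of the head minus height of the tail. It suffices to show that $e$ is upward.

Suppose that $e$ joins a vertex $v$ of the run to a hanging branch. If $P$ were upper or mixed, then $e$ would leave $v$ by (V2), and an edge from $v$ into $P$ would have smaller rise. Symmetrically, $N$ is not lower or mixed. So the move is regular, and $e$ is upward by (V3).

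Otherwise $e$ belongs to a block of the run. By (B), it suffices to show that both ends of $e$ have nominal height equal to true height. By symmetry we consider only the entry $u$, and we already know the claim when $u$ is the head of $e$. Let $u$ be the tail. If the two heights differ, some upper branch at $u$ is the previous branch or hangs on the opposite side. In both cases $u$ has an out-neighbor on the opposite side that was placed before the block move. This neighbor is below the head of $e$, contradicting the choice of $e$. □

The *reversed instance* is obtained by reversing all edges and reflecting $S$ in a horizontal line. Definitions 1 and 2 are symmetric under this operation: a run is read backwards, and a cut $(a,b)$ becomes $(|L|-a,|R|-b)$.

## 4 A restricted UPSE problem for a single node

Root $\mathcal T$ at a vertex, and let $n(x)$ be the number of nodes in the subtree of $x$. One child of $x$ with largest subtree is *heavy*, and the others are *light*. Put
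$$\omega(x)=1+\sum_{y\text{ light child of }x}n(y).$$

For a non-root node $y$, let $X(y)$ be the set of states on the edge from $y$ to its parent that are reached by runs starting with an initial move. Let $X^*(y)$ be the set of states on the opposite directed edge from which some run leads to a final move. Both sets are stored in $O(n(y))$ space. The set $X^*(y)$ corresponds to $X(y)$ in the reversed instance.

**Definition 3.** In the *restricted problem* we are given a node $x$, a number $w\ge\omega(x)$, and the sets $X(y)$ of its light children. We are also given a set $Y$ of states on the edge from the heavy child to $x$, whose values $b$ lie in $O(1)$ windows of length $O(w)$. A move at $x$ is *available* if it is initial or its incoming state belongs to one of these sets. There are two tasks.

- **(a)** Find all outgoing states of available moves that go to the parent of $x$.
- **(b)** Given also $X^*(y)$ for all light children $y$, decide whether some available move is final or has its outgoing state in one of these sets $X^*(y)$.

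**Theorem 2.** *Both tasks can be solved in time*
$$O\Big(\Big(w+\sum_{y\text{ light child of }x}n(y)\log\frac{\omega(x)}{n(y)}\Big)\log n\Big).$$

*Proof.* First let $x$ be a block $B$. It has $O(\omega(x))$ vertices and edges. Each of its $O(1)$ patterns fixes the entry, the exit, both labels, $a+b$, $a'-a$ and $b'-b$. Increasing $b$ raises all right nominal indices and lowers all left ones. Hence each test in (B) is a threshold condition on $b$, and we find the threshold by binary search. The pattern therefore translates one range of values of $b$ by a constant. Both tasks take $O(w\log n)$ time.

Now let $x$ be a vertex $v$. We treat $\sigma=L$; for $\sigma=R$, exchange the sides.

*Encoding.* For each branch $H$ at $v$, four polynomials record how many points of $R$ it can use in each role.

- *Hanging on the left:* $O_H=1$ if $H$ is flat and not mixed, and $O_H=0$ otherwise.
- *Hanging on the right:* $F_H=\xi^{|H|}$ if $H$ is flat, and $F_H=0$ otherwise.
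- *Previous:* $P_H=\sum\xi^b$ over the given states $(a,b,L)$ that come from $H$.
- *Next:* in task (b), $N_H=\sum\xi^{|R|-b'}$ over the given states $(a',b',L)$ that go to $H$.

In task (a), the branch of the parent has $N_H=1$ and its other three polynomials are set to zero, while every other branch has $N_H=0$.

The *total* of a choice of roles is the sum of the chosen exponents. We compute all totals of choices satisfying (V1)–(V3). In task (a), the totals that give valid cuts are the required values $b'$. In task (b), we ask whether $|R|$ is a total. To allow at most one previous and one next branch, we use markers $\varepsilon,\eta$ with $\varepsilon^2=\eta^2=0$, and erase them at the end.

*Moves that are not regular.* If $P$ is upper or mixed, the totals are given by the coefficient of $\varepsilon$ in
$$\prod_{H\text{ lower}}O_H\prod_{H\text{ mixed}}\varepsilon P_H\prod_{H\text{ upper}}(O_H+F_H+\varepsilon P_H+\eta N_H).$$
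The case where $N$ is lower or mixed is symmetric.

*Regular moves.* Every mixed branch must hang on the right. By (V3), the branches hanging on the right are, from below, some lower ones, at most one mixed one, and some upper ones. Given this order, only the highest in-neighbor and the lowest out-neighbor of $v$ in these branches need to be tested.

Let $\kappa-1$ be the total size of the lower branches at $v$, and let $c$ be the number of points of $R$ that they use. Then $v$ is on $l_{\kappa-c}$. By Observation 1, a point $r_{c+j}$ is below $v$ if and only if
$$c\le\theta(j):=\rho(\kappa+j-1)-j.$$
All points concerned exist whenever the outgoing cut is valid. The function $\theta(j)$ is non-increasing and changes by at most one at each step. Put $\theta=\theta(0)$ and
$$\Lambda=\prod_{H\text{ lower}}(O_H+F_H+\varepsilon P_H),\qquad U=\prod_{H\text{ upper}}(O_H+F_H+\eta N_H).$$
Let $\Lambda_H,U_H$ be these products with the factor of $H$ omitted, and let $\Lambda_0,U_0$ be the products with all terms $F_H$ omitted.

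With two or more mixed branches there is no regular move. If there is exactly one, say $M$, it must be flat, and it contains both neighbors to be tested. The tests confine $c$ to a range $I$, and the totals are $[\Lambda]_I F_MU$.

Suppose there is no mixed branch. If $H$ is the highest lower branch hanging on the right, its test has $-|H|<j\le0$. It reads $c\le\theta_H$ for a known $\theta_H\in[\theta,\theta+|H|]$. So the feasible values of $c$ are given by
$$\Gamma=\Lambda_0+[\Lambda]_{(-\infty,\theta]}+\sum_{H\text{ lower, flat}}[F_H\Lambda_H]_{(\theta,\theta_H]}.\tag{2}$$
If $H$ is the lowest upper branch hanging on the right, its test has $1\le j\le|H|$. It reads $c>\theta_H$ for a known $\theta_H\in[\theta-|H|,\theta]$. So the totals are
$$\Gamma U_0+[\Gamma]_{(\theta,\infty)}U+\sum_{H\text{ upper, flat}}[\Gamma]_{(\theta_H,\theta]}F_HU_H.\tag{3}$$

*Evaluation.* Call the branches of the parent and of the heavy child *big*. We try all $O(1)$ ways to fix the roles of the big branches and one window of $Y$, setting the unused terms to zero. Each big factor then has its exponents in a window of length $O(w)$. The factor of a light child $y$ has exponents in $[0,n(y)]$.

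For each product we multiply the light factors along a balanced tree with weights $n(y)$, keep the intermediate products, and finally multiply by the big factors. The at most two summands of (2) and (3) with $H$ big are computed separately in this way. It remains to evaluate the light summands. Write $m_J$ for the weight of a node $J$ of the balanced tree.

For (2), we need $\Lambda_H$ only in the window $[\theta-|H|,\theta]$. We proceed top-down, as in transposed multipoint evaluation [6]. At $J$ we store the product of all factors outside $J$, including the big ones, restricted to $[\theta-m_J,\theta]$. For a child $J'$, we multiply this by the products of the siblings of $J'$ and restrict to $[\theta-m_{J'},\theta]$. The result is correct because the siblings contribute exponents in $[0,m_J-m_{J'}]$.

For (3), each polynomial $\xi^{-\theta}[\Gamma]_{(\theta_H,\theta]}F_H$ has exponents in $[0,|H|]$. At $J$ we store the sum, over $H\in J$, of this polynomial times the other factors of $J$. This sum has exponents in $[0,m_J]$ and is obtained from the children by $O(1)$ multiplications.

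Thus each node $J$ costs $O(m_J\log n)$, and the remaining work costs $O(w\log n)$. The bound follows from (1). □

## 5 The testing algorithm for connected digraphs

The edges to heavy children partition the nodes of $\mathcal T$ into *heavy paths*. Fix one, $x_1,\dots,x_r$, listed from its leaf upward. Let $\omega_i=\omega(x_i)$, $\omega_0=0$ and $W=n(x_r)=\sum_i\omega_i$. Define
$$w_i=\omega_{i-1}+\omega_i+\omega_{i+1}\quad(i<r),\qquad w_r=W,$$
so that $\sum_i w_i\le4W$. A *through move* at $x_i$ comes from $x_{i-1}$ and goes to the parent of $x_i$. It places at most $\omega_i$ vertices.

The *clearance* of a state $(a,b,\sigma)$ is
$$\min\{a,\ b,\ |L|-a,\ |R|-b,\ |b-\rho(a+b)|\},$$
and its *sign* is that of $b-\rho(a+b)$. A through move at $x_i$ changes each of $a$, $b$ and $b-\rho(a+b)$ by at most $\omega_i$. Since $a+b$ is fixed on each directed edge, the states of clearance at most $d$ on that edge lie in five windows of length $O(d)$.

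**Lemma 3.** *(i) A move at $x_i$ that goes to the parent but is not a through move has outgoing clearance at most $\omega_i$. A move that comes from $x_{i-1}$ but is not a through move has incoming clearance at most $\omega_i$.*

*(ii) Let $1<i<r$. For incoming states of clearance greater than $4w_i$, whether a given arrangement of branches, or a given pattern, yields a through move at $x_i$ depends only on the label and the sign of the state.*

*Proof.* (i) In the first case, the vertices in the subtree of the heavy child, if any, are all placed on one side. Hence $\min\{a',b'\}\le\omega_i$. In the second case, the vertices outside the subtree of $x_i$, if any, are all placed on one side. Hence $\min\{|L|-a,|R|-b\}\le\omega_i$.

(ii) The clearance guarantees that the outgoing cut is valid, so only (V3) and (B) matter. If $|p-a|\le w_i$ and $|q-b|\le w_i$, then $l_p$ and $r_q$ exist, and $q-\rho(p+q-1)$ differs from $b-\rho(a+b)$ by at most $3w_i+1\le4w_i$. By Observation 1, the sign decides which of the two points is higher. This covers all vertices placed by the move.

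It remains to consider the entry $u=x_{i-1}$ and the exit $v=x_{i+1}$ of a block $B=x_i$. We discuss each as if it were on the left; the right side is symmetric.

If $up(u,B)$ does not count the branch of the heavy child of $u$, then $up(u,B)<\omega_{i-1}$, and the nominal index of $u$ is within $w_i$ of $a$. Otherwise $up(u,B)\ge a+b-\omega_{i-1}$. The nominal index is then at most $\omega_{i-1}-b<0$, and the nominal height is $-\infty$.

If $low(v,B)$ does not count the branch of the parent of $v$, then $low(v,B)<\omega_{i+1}$, and the nominal index of $v$ is within $w_i$ of $a$. Otherwise $low(v,B)\ge n-a'-b'-\omega_{i+1}$. The nominal index is then at least $|L|+1+(|R|-b')-\omega_{i+1}>|L|$, and the nominal height is $+\infty$.

Which alternative holds does not depend on the state. So the sign determines the outcome of every test. □

For $1<i<r$, each sign, and labels $\sigma,\sigma'$, let the *kernel* $\Phi_i^\pm(\sigma,\sigma')$ be the set of increments $b'-b$ of the through moves in Lemma 3(ii). We compute it by solving task (a) with $Y$ consisting of one state of label $\sigma$, of that sign, and of clearance greater than $4w_i$. We keep only the outputs of clearance greater than $\omega_i$; by Lemma 3(i), these are exactly the outputs of through moves. If there is no such state, or if $i\in\{1,r\}$, the kernel is empty.

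Build a balanced tree on $1,\dots,r$ with weights $w_i$. For a node $J$ of weight $w(J)$, let $\Phi_J^\pm$ be the product, in order, of the $2\times2$ polynomial matrices $\Phi_i^\pm$ with $i\in J$. Its entries have degree at most $w(J)$. We compute these products bottom-up, and then call Algorithm 1 on the root with $Y=\emptyset$.

> **Algorithm 1:** SWEEP$(J,Y)$
>
> **input:** A node $J=\{i,\dots,j\}$ of the balanced tree and a set $Y$ of states on $x_{i-1}\to x_i$.
>
> **output:** A set of states on the edge from $x_j$ to its parent (empty if there is no parent).
>
> 1. Let $Y_{\rm far}$ be the states of $Y$ with clearance greater than $5w(J)$, and let $Z=Y\setminus Y_{\rm far}$.
> 2. Split $Y_{\rm far}$ by sign and apply $\Phi_J^+$ and $\Phi_J^-$. Let $Z_{\rm far}$ be the result.
> 3. **If** $J=\{i\}$, consider the restricted problem for $x_i$, $w_i$ and $Z$. In *test mode*, solve task (b) and report success if the answer is yes. Replace $Z$ by the answer to task (a).
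> 4. **Else**, **for** each child $J'$ of $J$ in order, replace $Z$ by SWEEP$(J',Z)$.
> 5. **Return** $Z\cup Z_{\rm far}$.

**Lemma 4.** *Suppose that $X(y)$, and in test mode also $X^*(y)$, is known for all light children $y$ of nodes of the path. Then the sweep returns $X(x_r)$, unless $x_r$ is the root. In test mode it reports success if and only if some complete run has its node closest to the root on this path and does not go from that node to its heavy child. The time, including the computation of the kernels, is*
$$O\Big(\Big(r\log n+\sum_y n(y)\log\frac{W}{n(y)}\Big)\log n\Big).$$

*Proof.* Follow a state of $Y_{\rm far}$ along through moves within $J$. Its clearance stays above $4w(J)$ and its sign does not change. There are no such states if $1\in J$, since then $Y=\emptyset$, or if $r\in J$, since then $b\le W\le w(J)$. By Lemma 3(ii), line 2 computes exactly the states reached from $Y_{\rm far}$.

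By induction on $J$, a call therefore returns exactly the states reached from $Y$, together with those reached by runs that begin with an initial move and first meet the path at some $x_h$ with $h\in J$. For the root call this is $X(x_r)$.

Moreover, the set given to the restricted problem at $x_i$ is a subset of $X(x_{i-1})$. A state of $X(x_{i-1})$ is missing from it only if it descends from a state of $Y_{\rm far}$ at some $J\ni i$, in which case its clearance exceeds $4w_i$. By Lemma 3(i), such a state is irrelevant for task (b). This proves the claim about test mode.

For the running time, consider a call on an inner node $J$. The states passed to its children arise, by through moves within $J$, from states of clearance at most $5w(J)$; for runs that first meet the path within $J$, this follows from Lemma 3(i). They therefore have clearance at most $6w(J)$ and lie in five windows of length $O(w(J))$. So lines 1, 2 and 5 of its at most three children cost $O(w(J)\log n)$, as does the computation of $\Phi_J^\pm$. At a leaf, $Z$ has clearance at most $5w_i$, so Theorem 2 applies. It is used $O(1)$ times for each $i$.

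By (1) and Theorem 2, the total time is $O(\log n)$ times
$$W+\sum_i w_i\log\frac{4W}{w_i}+\sum_i\ \sum_{y\text{ light child of }x_i}n(y)\log\frac{\omega_i}{n(y)}.$$
For $i<r$, the weight $w_i$ is at least each of its three summands. Hence the middle sum is $O(W+\sum_i\omega_i\log(W/\omega_i))$. Substituting $\omega_i=1+\sum_y n(y)$ bounds the whole expression by $O(W+r\log n+\sum_y n(y)\log(W/n(y)))$. The term $W=r+\sum_y n(y)$ is absorbed, because $W\ge2n(y)$ for every light child $y$. □

**Theorem 3.** *Let $G$ be a connected $n$-vertex digraph and $S$ a convex point set of size $n$. In deterministic $O(n\log^2n)$ time one can decide whether $G$ has an UPSE into $S$, and construct one if it exists.*

*Proof.* Sweep the heavy paths bottom-up to obtain $X(y)$ for every light node $y$. Do the same in the reversed instance, with the same root and heavy paths, to obtain the sets $X^*(y)$. Then sweep all paths in test mode, in both instances.

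Consider a complete run and its node $x$ closest to the root. The run cannot both come from and go to the heavy child of $x$. By Lemma 4, the run or its reversal is detected. So, by Theorem 1, success is reported exactly when an UPSE exists.

We sum the bound of Lemma 4 over all heavy paths. Their lengths $r$ sum to $O(n)$. Distribute each term $n(y)\log(W/n(y))$ equally among the nodes in the subtree of $y$. If the heavy paths between a node and the root have top nodes with subtree sizes $W_0<W_1<\dots<W_k$, that node receives
$$\sum_{j=1}^k\log\frac{W_j}{W_{j-1}}=O(\log n).$$
The total time is therefore $O(n\log^2n)$.

To construct the embedding, keep all intermediate arrays and trace back from a successful test. Each array was obtained by unions, restrictions, translations and products. For one element of a product, a pair of summands is found by a linear scan. The operands of a product describe choices in disjoint parts of $\mathcal T$, so no array is traced twice, and the tracing costs no more than the computation. Tracing a kernel $\Phi_i^\pm$ gives a move for the sample state, and by Lemma 3(ii) the same choices are valid for the actual state. We obtain a complete run, and write out its standard orders in $O(n)$ time. □

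## 6 Disconnected digraphs

Consider an UPSE of a forest into $S$, and let $T$ be one of its trees. Let $s$ and $t$ be the lowest and the highest vertex of $T$, which are a source and a sink. The *spine* is the path from $s$ to $t$. A spine edge is *backward* if it is directed toward $s$.

A *lower hook* of size $k\ge3$ at a vertex $v$ is a branch formed by two directed paths $h\to h'\to v$ and $h\to h_1\to\dots\to h_{k-2}$. Its *shank* is $\{h_1,\dots,h_{k-2}\}$. An *upper hook* is obtained by reversing all these edges.

**Lemma 5.** *The following statements hold.*

1. *Every component of $T$ minus the spine lies on one side, on points that are consecutive among those used by $T$.*
2. *If a spine edge is deleted, then on each side the component of $s$ lies below the component of $t$.*
3. *A backward edge $u\to v$ joins different sides. All out-neighbors of $v$ are on the side of $v$, and all in-neighbors of $u$ are on the side of $u$. No two consecutive spine edges are backward.*
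4. *If the spine has a vertex outside a hook, then it avoids the shank. If, in addition, the hook is lower, it does not contain $t$.*

*Proof.* Observation 1(ii) remains valid for the points used by $T$, with sides inherited from $S$. Together with Lemma 1, it gives statements 1 and 2.

For a backward edge $u\to v$, vertex $u$ is in the component of $t$. It is below $v$ and below all out-neighbors of $v$, which are in the component of $s$. By statement 2, none of these is on the side of $u$. In-neighbors of $u$ are symmetric. Two consecutive backward edges would place the first and the third vertex on one side, in the order forbidden by statement 2.

For statement 4, by symmetry consider a lower hook. If it contained $t$, the spine would pass through $v,h',h$ along two backward edges. The shank is a pendant path, so a spine meeting it has an end in it. But it contains neither $t$ nor a source. □

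**Theorem 4.** *Upward point set embeddability for convex point sets is $\mathcal{NP}$-complete, even for directed forests of maximum degree three in which all components but one are directed paths.*

*Proof.* Membership in $\mathcal{NP}$ is clear. We reduce from 3-Partition, which is strongly $\mathcal{NP}$-complete [10]. Given integers $\alpha_1,\dots,\alpha_{3m}\in(\beta/4,\beta/2)$ with sum $m\beta$, it asks for a partition into $m$ groups of sum $\beta$. Put
$$K=m\beta+6m+4,\qquad Q=K+2m+5,\qquad M=2K+m(2Q+4).$$

The tree $T$ starts with a directed path $A$ of $2K$ vertices that ends at $q_0$. It continues with
$$q_{i-1}\to p_i\leftarrow u_i\to v_i\leftarrow q_i\qquad(i=1,\dots,m)$$
and an edge $q_m\to c$. For $1\le i\le m$, attach an upper hook of size $Q$ at $p_i$ and a lower hook of size $Q$ at $q_i$. These are the *small* hooks. Attach two *large* lower hooks of size $M$ at $c$. Each of the three branches at $c$ has $M$ vertices. The forest consists of $T$ and of directed *item paths* with $\alpha_1,\dots,\alpha_{3m}$ vertices.

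The sides of the $n=3M+1+m\beta$ points, read from bottom to top, form the word
$$L^KR^K\,\big(R\,L^{2Q+2}\,R\,L^{\beta}\big)^m\,L^MR^ML.$$
We realize it by placing the $k$-th point at $(\mp k(n+1-k),k)$, with the minus sign for $L$. Note that $|R|=M+K+2m$ and $|L|=2M-8m-3$ are both less than $2M-4$.

Suppose that a partition exists. Draw $A$ on the $2K$ lowest points. In the $i$-th copy of $R\,L^{2Q+2}\,R\,L^\beta$ place, from bottom to top, $u_i$, $p_i$, the hook of $p_i$, the hook of $q_i$, $q_i$, $v_i$, and the item paths of the $i$-th group. Place the large hooks on $L^M$ and $R^M$, and $c$ on the top point. With all hooks in standard orders, the drawing is upward and crossing-free.

Conversely, consider an UPSE. We first determine the spine of $T$. It contains $c$, since otherwise $c$ and two of its branches, $2M+1$ vertices in all, would lie on one side. By Lemma 5, every shank lies on one side. The two large shanks have $2M-4$ vertices together, so they lie on different sides. This leaves $K+2m+2$ points of $R$. A small shank has $K+2m+3$ vertices, so all small shanks lie on $L$.

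Outside $A$ and the shanks, the forest has only $m\beta+8m+5=K+2m+1$ vertices. Hence $A$ uses a point of $R$. It also uses a point of $L$, because $2K>K+2m+2$. So the spine meets $A$. Since $A$ is a pendant path containing no sink, $s$ is its first vertex. By Lemma 5(4), $t=c$.

Now all hooks avoid the spine, so each lies on one side, and the small ones lie on $L$. The edges $u_i\to p_i$ and $q_i\to v_i$ are backward. By Lemma 5(3), $p_i$ and $q_i$ are on $L$, while $u_i$ and $v_i$ are on $R$. By Lemma 5(1) and (2), the vertices of $T-c$ appear in the following order from below.

- On $L$: part of $A$; then, for $i=1,\dots,m$, the vertex $p_i$, its hook, the hook of $q_i$, and $q_i$; then a large hook.
- On $R$: the rest of $A$; then $u_1,v_1,\dots,u_m,v_m$; then a large hook.

At least $M+2m-2$ points of $R$ are above $v_1$, so $v_1$ is not above $r_{K+2}$. As $q_1$ is below $v_1$, it is not above $l_{K+2Q+2}$. Therefore $A$ has at most $K$ vertices on $L$ and at least $K$ on $R$. This accounts for all of $R$, and forces $u_i$ onto $r_{K+2i-1}$ and $v_i$ onto $r_{K+2i}$.

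The $2Q+2$ vertices listed from $p_i$ to $q_i$ lie above $u_i$ and below $v_i$. They thus fill the $i$-th factor $L^{2Q+2}$. For $i<m$, the edge $q_i\to p_{i+1}$ cuts off $\beta$ points not used by $T$. No item path crosses this edge, so these points are filled by whole item paths. This gives $m-1$ groups of sum $\beta$, and the remaining items form the last group. □

Hooks also show that subset sums are inherent in the connected case. A linear-time test for trees, even on presorted points, would solve Partition in time linear in the sum of the numbers. Frati [9] proved an analogous statement for upward planarity testing.

**Proposition 1.** *An instance of Partition with sum $2\beta$ reduces in $O(\beta)$ time to testing whether a directed tree with $10\beta+1$ vertices has an UPSE into a presorted convex point set.*

*Proof.* We may assume that every number $\alpha_j$ is less than $\beta$. Attach lower hooks of sizes $5\alpha_j$ to a vertex $c$. Take $|R|=5\beta$ and $|L|=5\beta+1$, with the top point in $L$. A partition gives an UPSE with $c$ on top and each hook on one side.

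Conversely, in an UPSE the spine contains $c$, since otherwise at least $5\beta+6$ vertices would lie on one side. By Lemma 5, $t=c$, every shank lies on one side, and so does every hook except possibly the one containing $s$. Let $\alpha$ be the sum of the numbers whose shanks lie on $R$. Then $|5\beta-5\alpha|\le2$, and hence $\alpha=\beta$. □
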